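\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\qedsymbol}{$\diamond$}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\check M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\hel}{\operatorname{hel}}

\title{A short proof of Lescop's formula for the $\Theta$-invariant\\ from Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
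\maketitle

\begin{abstract}
Lescop expressed the invariant $\Theta$ of a combed rational homology sphere as an explicit function of a Heegaard diagram, by intersecting two perturbed Morse propagators. We give a shorter proof of her formula, for all rational homology spheres. We write $\Theta$ as a Hopf invariant, which involves a single closed $2$-form on the two-point configuration space. Reflections in the meridian disks then cancel the contributions of the critical points. What remains is a sum of self-linking numbers of grid links in $3$-spheres, one self-linking number in the manifold, and a Gauss--Bonnet integral.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M$ is a \emph{$\QQ$-sphere}: a closed oriented smooth $3$-manifold whose rational homology is that of $S^3$.

\subsection{General introduction}

Following Witten's study of Chern--Simons theory \cite{Wi}, Kontsevich \cite{Ko} proposed invariants of $\QQ$-spheres defined by integrals over configuration spaces, and Kuperberg and Thurston \cite{KT} developed them. The first of these invariants, $\Theta$, depends on $M$ and on a combing $X$ of $M\setminus\{\infty\}$. It equals $6\lambda(M)+\frac14p_1(X)$, where $\lambda$ is the Casson--Walker invariant and $p_1$ is a Pontrjagin number \cite{KT,LeSplit,LeComb}. We shall not use this equality.

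A Heegaard diagram $\CD$ with an exterior point $w$ and a matching $\mm$ determines a combing. In \cite[Theorem 3.8]{Le}, Lescop proved that its invariant is
\[
\Theta=\ell_2(\CD)+lk(L,L_\parallel)-e(\CD,w,\mm),
\]
where the three terms can be read on the diagram. Her proof uses the Morse propagator that she built with Kuperberg from the closure of the set of pairs of points on a flow line. This chain is not transverse to its image under the exchange of the two points. It is therefore perturbed, and the limit of the intersection is examined piece by piece near the diagonal and the critical points. In \cite{LeDef}, she gave a second proof for integral homology spheres, through moves of diagrams and the Casson surgery formula. Watanabe \cite{Wa} and Shimizu \cite{Sh} studied Morse-theoretic versions of the higher invariants, and Mandin-Hubl\'e \cite{MH} defined the higher invariants from combings.

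The proof below needs neither the closure of the flow nor a perturbation. It rests on three observations.
\begin{enumerate}
\item The invariant $\Theta$ is a Hopf invariant. It can be computed by integrating the square of one closed $2$-form $\omega$ over one propagator $P$, with no transversality condition (Proposition~\ref{propHopf}).
\item If $f$ is a Morse function that induces $\CD$, then $u(x,y)=f(x)-f(y)$ is a Morse function too. Its indices show that it is enough to define $\omega$ where $u\le\eps$, and that the part of $P$ where $u<0$ need not be constructed (Lemma~\ref{lemMorse}).
\item The reflections in the meridian disks preserve $\omega^2$ and reverse the pieces of $P$ near the critical points. These pieces contribute nothing (Lemma~\ref{lemzero}).
\end{enumerate}

Several ingredients are borrowed. The statement and its notation, the chains $P_\CI$, $P_h$ and $U|_\Sigma$, the surface $\Sigma$ and the interpretation of $e$ as an Euler number come from \cite{Le}, and our chains $P_q$ are germs of the flow part of the Kuperberg--Lescop propagator. All the properties of these objects that we need are proved here. Proposition~\ref{propHopf} is a relative version of Whitehead's integral formula \cite{Wh}. The form $\eta$ is a transgression of a Thom form in the manner of \cite{MQ} and \cite{HL}, and closed angular forms were used in this subject by Bott and Cattaneo \cite{BC}. The quantities in Lemma~\ref{lemGB} are those of Lipshitz's index formula \cite{Li}, and the count in Lemma~\ref{lemballs} resembles the grading formula for grid diagrams in \cite{MOST}.

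\subsection{Conventions and notations}

Boundaries are oriented with the outward normal first, and products by the order of their factors. The coorientation of a submanifold, followed by its orientation, is the ambient orientation. A form dual to a submanifold is positive on its coorientation. Homology has real coefficients. Chains are linear combinations of smooth maps from manifolds with corners. We regard them as currents, so that a $k$-chain with an image of smaller dimension is zero.

Let $W$ be a $3$-manifold with $H^1(W)=H^2(W)=0$. The \emph{helicity} of a compactly supported closed $2$-form $\lambda$ on $W$ is
\[
\hel(\lambda)=\int_W\xi\wedge\lambda,\qquad\text{where } d\xi=\lambda .
\]
By Stokes' theorem, it does not depend on $\xi$.

\section{The $\Theta$-invariant}

\subsection{On configuration spaces and propagators}

We recall the definition of $\Theta$ from \cite[Section 2]{Le}; see also \cite{LeBook}. Fix $\infty\in M$, set $\cM=M\setminus\{\infty\}$, and identify the end of $\cM$ with that of $\RR^3$. To blow up a submanifold is to replace it by its unit normal bundle. Blowing up $(\infty,\infty)$ in $M^2$, and then the closures of $\{\infty\}\times\cM$, of $\cM\times\{\infty\}$ and of the diagonal, gives a compact manifold with corners $C_2(M)$. Its interior is the space of pairs $(x,y)$ of distinct points of $\cM$.

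The diagonal becomes the unit tangent bundle $U\cM$, whose points are the limit directions from $x$ to $y$. Let $C^\circ$ be the union of $U\cM$ and the interior. On $C_2(M)\setminus C^\circ$, the direction from $x$ to $y$ in $\RR^3$ extends to a map $p_\infty$ to $S^2$. For a chain $W$ of $\cM$, we write $U|_W$ for the chain of $U\cM$ over $W$, oriented as $W\times S^2$.

Since $\cM$ is acyclic, the Thom isomorphism for the diagonal shows that $C_2(M)$ has the homology of $S^2$. The class $[S]$ of a fiber of $U\cM$ generates $H_2(C_2(M))$, and disjoint $1$-cycles satisfy $[K\times K']=lk(K,K')[S]$.

A \emph{combing} is a section $X$ of $U\cM$ that equals a constant vector $X_\infty$ near $\infty$. Its graph $X(\cM)$ and $p_\infty^{-1}(X_\infty)$ together form a $3$-cycle $\partial P_X$ of $\partial C_2(M)$. A \emph{propagator associated with $X$} is a $4$-chain bounded by this cycle. Take transverse propagators $P_X$ and $P_{-X}$ that meet $\partial C_2(M)$ only along their boundaries. Then $\Theta(M,X)$ is defined by
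\[
[P_X\cap P_{-X}]=\Theta(M,X)\,[S],
\]
and it depends on $X$ only up to homotopy.

\subsection{On $\Theta$ as a Hopf invariant}

\begin{proposition}\label{propHopf}
Let $C'$ be an open subset of $C_2(M)$ that contains $C^\circ$ and $\partial P_X$. Let $\omega$ be a closed $2$-form on $C'$ with $\int_S\omega=1$, which vanishes on $\partial P_X$ outside a compact part of $X(\cM)$. For every propagator $P\subset C'$ associated with $X$,
\[
\Theta(M,X)=\int_P\omega^2-\hel(X^*\omega).
\]
\end{proposition}

\begin{proof}
Let $\omega_0$ be a closed form dual to $P_{-X}$, supported so close to $P_{-X}$ that it vanishes near $\partial P_X$. Then $\int_S\omega_0=1$. Since $H_4(C_2(M))=0$,
\[
\Theta(M,X)=\int_{P_X\cap P_{-X}}\omega_0=\int_{P_X}\omega_0^2=\int_P\omega_0^2 .
\]
The set $C'$ has the homotopy type of $C_2(M)$, so $\omega=\omega_0+d\zeta$ on $C'$. Hence $\omega^2-\omega_0^2=d\bigl(\zeta\wedge(\omega+\omega_0)\bigr)$. The integral of this form over $P$ is $\int_{\cM}X^*\zeta\wedge X^*\omega$, and $dX^*\zeta=X^*\omega$.
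\end{proof}

\section{The formula for the $\Theta$-invariant from Heegaard diagrams}

All the definitions in this section are those of \cite{Le}, with some changes of notation.

\subsection{On Heegaard diagrams}

A \emph{Heegaard diagram} $\CD$ of genus $g$ comes from a splitting of $M$ into handlebodies $H_A$ and $H_B$ with systems of oriented meridian disks $D(\alpha_i)\subset H_A$ and $D(\beta_j)\subset H_B$. Their boundaries $\alpha_i$ and $\beta_j$ are transverse in $\partial H_A$. A \emph{crossing} $c$ is a point of $\alpha_{i(c)}\cap\beta_{j(c)}$, and $\sigma(c)$ is its sign in $\langle\alpha_{i(c)},\beta_{j(c)}\rangle_{\partial H_A}$. The matrix $I_{ij}=\langle\alpha_i,\beta_j\rangle$ is invertible because $M$ is a $\QQ$-sphere. Its inverse is $(\CJ_{ji})$.

Fix an \emph{exterior point} $w$, that is, a point of $\partial H_A$ on none of the curves. Fix a \emph{matching} $\mm=\{c_1,\dots,c_g\}$, that is, a set of crossings with exactly one on each curve. We number the curves so that $c_i\in\alpha_i\cap\beta_i$.

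Take a Morse function on $M$ that induces $\CD$, and regard a ball around the flow line through $w$ as a neighborhood of $\infty$. This gives a function $f$ and a metric on $\cM$, which are the height function and the Euclidean metric near $\infty$. The critical points of $f$ are $a_1,\dots,a_g$, of index $1$ and value $1$, and $b_1,\dots,b_g$, of index $2$ and value $5$. The level $\CH=f^{-1}(3)$ is $\partial H_A\setminus\{w\}$.

Let $V$ be the gradient of $f$. Let $A_i$ be the closure of the ascending manifold of $a_i$, and $B_j$ the closure of the descending manifold of $b_j$. As oriented surfaces, $D(\alpha_i)=A_i\cap\{f\le3\}$ and $D(\beta_j)=B_j\cap\{f\ge3\}$. The closure of the flow line through a crossing $c$ is a path $\gamma(c)$ from $a_{i(c)}$ to $b_{j(c)}$. Set $\gamma_i=\gamma(c_i)$.

\subsection{The combing $X(\CD,w,\mm)$}\label{subcomb}

The combing is obtained by reversing $V$ along the $\gamma_i$. On a thin neighborhood of $\gamma_i$, choose a unit field $X_1$ that directs $\gamma_i$ and is tangent to the sheets of $A_i$ and $B_i$ through $\gamma_i$. We ask that the component of $V$ orthogonal to $X_1$ vanish only on the axis that carries $\gamma_i$. Transversally to this axis, it must be a nondegenerate saddle, expanding along $A_i$ and contracting along $B_i$. Let $\kappa\ge0$ be a function supported in these neighborhoods, with $\kappa>|V|$ on the $\gamma_i$. Then $V-\kappa X_1$ has no zero, and its direction is $X=X(\CD,w,\mm)$. As in \cite[Section 5.1]{Le}, it is obtained by moving $V/|V|$ towards $-X_1$ along the shortest geodesic arc. The vector $X_\infty$ points upwards.

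\subsection{The terms $\ell_2(\CD)$ and $lk(L,L_\parallel)$}

A chain $K=\sum_ck_c\gamma(c)$ is a cycle exactly when the $k_c$ add up to zero along every curve. Let $\CZ$ be the space of these cycles. It contains
\[
L=\sum_cl_c\,\gamma(c)=\sum_i\gamma_i-\sum_c\CJ_{j(c)i(c)}\sigma(c)\,\gamma(c).
\]

Near each $a_i$, choose a point $a_i^\pm$ on each side of $D(\alpha_i)$, and choose points $b_j^\pm$ likewise. The path $\gamma(c)$ has four parallels, from $a_{i(c)}^\pm$ to $b_{j(c)}^\pm$. They avoid the meridian disks, and each of them crosses $\CH$ once, in one of the four corners at $c$. Their average is $\gamma(c)_\parallel$. This defines a cycle $K_\parallel$ for every $K\in\CZ$.

For two crossings $c$ and $d$, set
\[
\mu(c,d)=\CJ_{j(c)i(d)}\sigma(c)\sigma(d)-\delta_{cd}\,\sigma(c),\qquad
\nu_{cd}=\CJ_{j(d)i(c)}\,\mu(c,d).
\]
Since $\CJ$ is the inverse of $I$,
\begin{equation}\label{eqmu}
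\sum_{c\in\alpha_i}\mu(c,d)=0,\qquad\sum_{d\in\beta_j}\mu(c,d)=0 .
\end{equation}
The matrix $\nu$ is symmetric, so \eqref{eqmu} shows that it defines an element of $\CZ\otimes\CZ$. Thus $G(\CD)=\sum\nu_{cd}\,\gamma(c)\times\gamma(d)_\parallel$ is a $2$-cycle of $C_2(M)$. The number $\ell_2(\CD)$ is defined by $[G(\CD)]=\ell_2(\CD)[S]$.

To evaluate these terms, choose a base point $p$ on each curve, away from the crossings. Let $[p,c]_\alpha$ be the arc of $\alpha_{i(c)}$ from its base point to $c$. Let $\chi_\alpha(c',c)$ be $1$ if $c'$ is inside this arc, $\frac12$ if $c'=c$, and $0$ otherwise. Define $[p,c]_\beta$ and $\chi_\beta$ in the same way, and set
\begin{equation}\label{eqell}
\ell(c,d)=-\sum_{c',d'}\mu(c',d')\,\chi_\alpha(c',c)\,\chi_\beta(d',d).
\end{equation}
Expanding $\mu$ gives the function $\ell$ of \cite[Proposition 3.4]{Le}.

\subsection{The term $e(\CD,w,\mm)$}

Cut $\CH$ along the $\alpha_i$ and draw the result in the plane, preserving the orientation, with $w$ at infinity. Each $\alpha_i$ gives two round circles with opposite orientations. On both circles, place $c_i$ where the tangent points upwards, and the other crossings near the point where it points downwards. Draw the arcs of the $\beta_j$ horizontal at the crossings. For a combination $\beta$ of such arcs, let $d_e(\beta)$ be the total rotation of its tangent, counted in full turns.

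For $c\in\beta_j$, let $|c_j,c|_\beta$ be the arc of $\beta_j$ from $c_j$ to $c$. It is empty if $c=c_j$, and its ends count for $\frac12$ in intersection numbers. Then
\begin{equation}\label{eqe}
e(\CD,w,\mm)=\sum_c\CJ_{j(c)i(c)}\sigma(c)\Bigl(d_e\bigl(|c_{j(c)},c|_\beta\bigr)-\sum_{i,j}\CJ_{ji}\bigl\langle\alpha_i,|c_{j(c)},c|_\beta\bigr\rangle\,d_e(\beta_j)\Bigr).
\end{equation}

\subsection{Statement of the main theorem}

\begin{theorem}[Lescop]\label{thmmain}
Let $\CD$ be a Heegaard diagram of a $\QQ$-sphere $M$, with an exterior point $w$ and a matching $\mm$. Then
\[
\Theta\bigl(M,X(\CD,w,\mm)\bigr)=\ell_2(\CD)+lk(L,L_\parallel)-e(\CD,w,\mm).
\]
Furthermore,
\begin{equation}\label{eqcomb}
\ell_2(\CD)=\sum_{c,d}\nu_{cd}\,\ell(c,d),\qquad lk(L,L_\parallel)=\sum_{c,d}l_cl_d\,\ell(c,d).
\end{equation}
\end{theorem}

\section{Reading the three terms on domains}

A \emph{domain} $F$ is a linear combination of the bounded regions into which the curves cut $\CH$. The mean of its multiplicities in the four corners at a crossing $c$ is denoted by $n_c(F)$.

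\begin{lemma}\label{lemdomain}
Every $K=\sum k_c\gamma(c)\in\CZ$ bounds the sum of a domain $F_K$ and a chain contained in the meridian disks. For every $K'=\sum k'_d\gamma(d)\in\CZ$,
\[
lk(K,K'_\parallel)=\sum_dk'_d\,n_d(F_K)=\sum_{c,d}k_ck'_d\,\ell(c,d).
\]
In particular, \eqref{eqcomb} holds.
\end{lemma}

\begin{proof}
Up to boundaries of triangles in the meridian disks, $K$ equals $\sum k_c([p,c]_\alpha-[p,c]_\beta)$. Indeed, the segments that join the base points to the $a_i$ and the $b_j$ cancel, because $K$ is a cycle. Set
\[
x_i=\sum_{c,c'}k_c\,\chi_\alpha(c',c)\,\sigma(c')\CJ_{j(c')i},\qquad
y_j=\sum_{c,c'}k_c\,\chi_\beta(c',c)\,\sigma(c')\CJ_{ji(c')} .
\]
The cycle
\begin{equation}\label{eqdF}
\sum_ck_c\bigl([p,c]_\alpha-[p,c]_\beta\bigr)-\sum_ix_i\alpha_i+\sum_jy_j\beta_j
\end{equation}
has zero intersection with each curve, as one sees by averaging over the two push-offs of the curve. The curves form a basis of $H_1(\CH)$, so \eqref{eqdF} bounds a unique domain $F_K$. Moving the base points does not change it. The first equality follows from the description of the four parallels.

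Now travel along $\beta_j$ from its base point, and record the mean of the multiplicities of $F_K$ on the two sides. At a crossing $d'$, this mean jumps by
\[
\sigma(d')\Bigl(\sum_ck_c\,\chi_\alpha(d',c)-x_{i(d')}\Bigr)=-\sum_{c,c'}k_c\,\chi_\alpha(c',c)\,\mu(c',d').
\]
Hence $n_d(F_K)-\sum_ck_c\,\ell(c,d)$ is the same for all $d\in\beta_j$. Since $K'$ is a cycle, the second equality follows. It gives \eqref{eqcomb}, because $\nu\in\CZ\otimes\CZ$.
\end{proof}

From now on, $F=F_L$, and $\Sigma$ is the chain bounded by $L$ that Lemma~\ref{lemdomain} provides.

\begin{lemma}\label{lemGB}
Give $\CH$ a metric for which the curves are geodesics that cross at right angles. Let $\Omega$ be its curvature form divided by $2\pi$. Then
\[
e(\CD,w,\mm)=\int_F\Omega+2\sum_in_{c_i}(F).
\]
\end{lemma}

\begin{proof}
Flatten the circles of the planar picture so that they are vertical along an arc that contains all their unmatched crossings. This does not change $d_e$, and all corners are now right angles in the plane too. Apply the Gauss--Bonnet formula to a bounded region, once for each metric. It shows that the integral of $\Omega$ over the region is the total planar rotation of the tangents to its sides.

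Sum over the regions with the multiplicities of $F$. Put the base point of $\beta_j$ just before $c_j$. By \eqref{eqdF}, the part of $\partial F$ along the $\beta$-curves is then
\[
-\sum_cl_c\Bigl(|c_{j(c)},c|_\beta-\sum_{i,j}\CJ_{ji}\bigl\langle\alpha_i,|c_{j(c)},c|_\beta\bigr\rangle\beta_j\Bigr).
\]
Its rotation is \eqref{eqe}, since the matched crossings contribute zero. The two copies of $\alpha_i$ are both run clockwise in the boundary of the planar surface. Their rotation is carried by the four arcs next to $c_i$, each of which contributes $-\frac12$ times the multiplicity of the corresponding corner. Their total contribution is $-2n_{c_i}(F)$.
\end{proof}

\begin{example}
Take the genus one diagram of $\mathbb{RP}^3$ with two positive crossings, and put both base points just before the matched one. Then $\ell$ is constant, equal to $\frac18$, so $\ell_2(\CD)=lk(L,L_\parallel)=0$. The domain $F$ is $\pm\frac14$ times a flat parallelogram with two corners at each crossing, and the sign depends on $w$. Thus $e=\pm\frac14$ and $\Theta=\mp\frac14$, as in \cite[Example 3.9]{Le}.
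\end{example}

\section{Reflections in the meridian disks}

\subsection{A symmetric Morse function}

A deformation of $f$ and of the metric that preserves the diagram up to isotopy changes $X$ by a homotopy. By the Morse lemma and the uniqueness of tubular neighborhoods, we may thus assume that the handles have the following standard shape.
\begin{itemize}
\item[(a)] The set $f^{-1}([2,4])$ is the Riemannian product $[2,4]\times\CH$. The curves have flat product neighborhoods in $\CH$, which cross at right angles in disjoint squares, one around each crossing.
\item[(b)] The disk $A_i\cap\{f\le4\}$ has a neighborhood that is the Riemannian product of a short interval, with coordinate $s$, and a rotationally symmetric disk, with coordinate $z$. There, $f=f_1(|z|)-f_2(|z|)s^2$ increases with $|z|$, and $f_2\ge0$. Where $f\ge2$, we have $f_2=0$, and the neighborhood is the product of $[2,4]$ with that of $\alpha_i$. Near $a_i$, the metric is Euclidean and $f=1+\frac12(|z|^2-s^2)$.
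\item[(c)] The same holds around $B_j\cap\{f\ge2\}$, with $6-f$ in place of $f$.
\end{itemize}
These models are assumed to extend slightly beyond the neighborhoods. The coordinate $s$ coorients the disks. Let $N_a$ be the union of the neighborhoods in (b), and let $r_a$ be its reflection $s\mapsto-s$. Define $N_b$ and $r_b$ from (c).

The surface $B_j$ meets $N_a$ along half-planes $\{\arg z=\text{const}\}$, one for each crossing of $\beta_j$. So $r_a$ fixes $A_i\cap N_a$ and reverses the orientation of $B_j\cap N_a$. The reflection $r_b$ does the opposite. Both preserve $f$ and $V$. We choose the data $X_1$ and $\kappa$ of Subsection~\ref{subcomb} invariant too, on neighborhoods of the $\gamma_i$ much thinner than $N_a$ and $N_b$.

Along $\gamma(c)$, the surface $A_i$ is oriented by $(V,\alpha_i)$ and $B_j$ by $(-V,\beta_j)$. They are therefore cooriented by $\sigma(c)\beta_j$ and $\sigma(c)\alpha_i$. Let $\CL(a_i)$ be the descending line of $a_i$ and $\CL(b_j)$ the ascending line of $b_j$, both oriented by $s$. Then $\partial A_i=\sum_jI_{ij}\CL(b_j)$ and $\partial B_j=\sum_iI_{ij}\CL(a_i)$, so that
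\begin{equation}\label{eqbd}
\sum_i\CJ_{ji}\,\partial A_i=\CL(b_j),\qquad\sum_j\CJ_{ji}\,\partial B_j=\CL(a_i).
\end{equation}

The reflection $r_a$ acts on the pairs in $N_a^2$ and on their limits in $U\cM$, and so does $r_b$ for $N_b$. A form is \emph{odd} if each reflection maps it to its opposite. An odd form restricts to zero on a mirror. We shall repeatedly use that a form preserved by a reflection has zero integral over a chain that this reflection reverses.

\subsection{The helicity of an odd form}

The next lemma will be applied to $\cM$ and to some $3$-spheres. Let $W$ be one of these manifolds, cut into $W_a$ and $W_b$ by a surface $H=\partial W_a$. Suppose that each side contains disjoint \emph{slabs} $[-1,1]\times D^2$, which meet $H$ along the annuli $[-1,1]\times\partial D^2$. Each slab has the reflection of its first factor. Suppose that the annuli of the two sides meet in squares $\square_c$, on which the two reflections act as those in the two axes. Let $\gamma(c)$ be the path that runs in the mirrors from the center of a slab of $W_a$, through the center $c$ of $\square_c$, to the center of a slab of $W_b$.

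\begin{lemma}\label{lemhel}
Let $\lambda$ be a closed $2$-form on $W$. Suppose that, on each side, $\lambda$ vanishes outside the slabs and is odd in them. Set $k_c=\int_{\square_c}\lambda$. Then $K=\sum k_c\gamma(c)$ is a cycle, and $\hel(\lambda)$ is the integral of $\lambda$ over any chain bounded by $K$.
\end{lemma}

\begin{proof}
On $H$, the form $\lambda$ is supported in the squares. Stokes' theorem in each slab shows that $K$ is a cycle. Let $d\xi=\lambda$. We must show that $\int_W\xi\wedge\lambda=\int_K\xi$.

In a slab, the even part of $\xi$ is closed. It is the differential of an even function, which we call $\varphi_a$ in $W_a$ and $\varphi_b$ in $W_b$. The odd part of $\xi$ vanishes on the mirror, and its product with $\lambda$ has zero integral. Therefore
\[
\int_W\xi\wedge\lambda=\sum_c\int_{\square_c}(\varphi_a-\varphi_b)\lambda,\qquad
\int_K\xi=\sum_ck_c\,(\varphi_a-\varphi_b)(c).
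\]
Average $\varphi_a-\varphi_b$ on $\square_c$ under the group generated by the two reflections. This changes neither sum. The averages of $d\varphi_a$ and $d\varphi_b$ both equal that of $\xi$. So the averaged function is constant, and the two sums agree.
\end{proof}

Note that such a form $\lambda$ has the same integral $k_c/4$ over each quarter of $\square_c$.

\section{A propagator and a closed form}

Near the diagonal, we write
\[
(x,y)=\bigl(\exp_m(-v),\exp_m(v)\bigr),\qquad m\in\cM,\ v\in T_m\cM .
\]
We fix a number $\eps>0$ that is small with respect to all the choices made so far.

\subsection{The function $u$}

Set $u(x,y)=f(x)-f(y)$ on $C^\circ$, and let $\CO=\{u<2\eps\}\subset C^\circ$. Let $C^-$ be the open subset of $C_2(M)$ where $y$ is strictly higher than $x$. It consists of the pairs with $u<0$, the unit vectors on which $df>0$, and the points at infinity where $p_\infty$ has a positive vertical component. Set $C'=C^\circ\cup C^-$. This set contains $\partial P_X$.

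\begin{lemma}\label{lemMorse}
The restriction $H^2(C^\circ)\to H^2(\CO)$ is an isomorphism, and $H_3(C^-)=0$.
\end{lemma}

\begin{proof}
On the complete manifold $\cM^2$, the function $u$ is a Morse function whose gradient has norm at least $1$ outside a compact set. For such a function, crossing a critical point of index $k$ attaches a $k$-cell to the sublevel set, and nothing else changes its homotopy type \cite{Pa}. The critical points with $u>0$ are the $(b_j,a_i)$, of index $4$ and value $4$. The first assertion follows by excision, since $u$ vanishes on the diagonal.

The set $C^-$ is homotopy equivalent to its part $\{u<0\}$. The critical points in this part are the $(a_i,b_j)$, of index $2$. So it suffices to show that $\{u<-2R\}$ is acyclic for large $R$. This set is covered by its open subsets $\{f(x)<-R\}$ and $\{f(y)>R\}$. Each of them fibers over $\cM$ with half-spaces as fibers, and their intersection is convex.
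\end{proof}

\subsection{The propagator $P$}

We use three kinds of compact $4$-chains in $C^\circ$, besides $U|_\Sigma$.
\begin{itemize}
\item The chain $P_\CI$ is the closure of the part of $\sum_{i,j}\CJ_{ji}\,B_j\times A_i$ where $x\ne y$ and $u\ge-\eps$.
\item For a critical point $q$, the chain $P_q$ is the closure of the set of the $(m,v)=(m,tV(m))$, where $0<t\le1$ and $m$ runs over a small punctured ball centered at $q$. It is oriented by $(-t,m)$.
\item The chain $P_h\subset U\cM$ is the closure of the set of directions of $(V-t\kappa X_1)(m)$, where $0\le t\le1$ and $m$ runs over the neighborhoods of the $\gamma_i$. It is oriented by $(t,m)$.
\end{itemize}
Each of them is the image of manifolds with corners, once the locus where the direction is undefined has been blown up.

\begin{lemma}\label{lemP}
There is a chain $Q$ in $C^-$ such that
\[
P=P_\CI+\sum_qP_q+P_h+U|_\Sigma+Q
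\]
is a propagator associated with $X$.
\end{lemma}

\begin{proof}
We compute boundaries modulo chains of $C^-$. Let $\overline V$ be the closure of the graph of $V/|V|$, and let $\Lambda$ be the closure of $\sum_i\CL(a_i)\times A_i+\sum_jB_j\times\CL(b_j)$. Both lie in $C^-$, except in the fibers over the critical points. We claim that
\begin{align*}
\partial P_\CI&=\Lambda+\sum_c\CJ_{j(c)i(c)}\sigma(c)\,U|_{\gamma(c)},\\
\sum_q\partial P_q&=\overline V-\Lambda,\\
\partial P_h&=X(\cM)-\overline V-\sum_iU|_{\gamma_i}.
\end{align*}

In the first line, $\Lambda$ comes from \eqref{eqbd}. The sheets of $B_j\times A_i$ meet the diagonal transversally along the $\gamma(c)$, $c\in\alpha_i\cap\beta_j$. Near a positive crossing, write $x=(t,0,x_3)$ and $y=(t',y_2,0)$ in coordinates directed by $(V,\alpha_i,\beta_j)$. The product is oriented by $(-t,x_3,t',y_2)$, that is, by $t$ followed by $y-x$. So the blow-up creates the face $+U|_{\gamma(c)}$. Reversing $\beta_j$ gives the case of a negative crossing.

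For the second line, note that $V=(-s,z)$ near $a_i$. The face $t=1$ of $P_{a_i}$ consists of the pairs $x=(2s,0)$, $y=(0,2z)$, and it gives $-\CL(a_i)\times A_i$. The face $t=0$ gives $\overline V$. The face over the boundary of the ball lies in $C^-$, and the face over its center has a $2$-dimensional image. The points $b_j$ are treated in the same way.

For the third line, the zeros of $V-t\kappa X_1$ form one arc above each $\gamma_i$, and they are transverse. Each arc creates a face $\pm U|_{\gamma_i}$. The field $V$ has degree $-1$ at $a_i$ and $+1$ at $b_i$, so $\partial\overline V=\sum_i(U|_{a_i}-U|_{b_i})$. Then $\partial\partial P_h=0$ forces the stated sign.

Add $\partial(U|_\Sigma)=U|_L$ to the three lines. The sum is $X(\cM)$, which equals $\partial P_X$ modulo chains of $C^-$. The remaining difference is a $3$-cycle of $C^-$, and it bounds in $C^-$ by Lemma~\ref{lemMorse}.
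\end{proof}

\subsection{The form $\omega$}

Now that $P$ is fixed, let $\delta>0$ be very small. We first choose a Thom form $\tau$ of $T\cM$. The Levi-Civita connection induces a connection on the plane bundle tangent to the fibers of $U\cM$. Let $\Psi$ be half its Euler form. It is closed and odd, and it has integral $1$ on each fiber. Take
\[
\tau=d\varrho(|v|)\wedge\Psi ,
\]
where $\varrho$ increases from $0$ to $1$ on a compact subinterval of $]0,\delta[$. Near a critical point, the metric is flat and $\tau$ is pulled back from the fiber. There we add the differential of an odd form supported in $\{|v|<\delta\}$, so that $\tau$ becomes a product $\tau_1(s)\wedge\tau_2(z)$ of radial bump forms of integral $1$. We arrange this over a ball that does not depend on $\eps$ and $\delta$.

The pull-back of $\tau$ by $v\mapsto2v$ is a Thom form of the diagonal. Integrating it over a locally finite chain $W$ in one factor gives a smooth form $\widehat W$ dual to $W$, supported within distance $\delta$ of $W$. For a $2$-chain, $d\widehat W=\widehat{\partial W}$. Near $a_i$, we have $\widehat A_i=\tau_1(s)$ and $\widehat\CL(a_i)=\tau_2(z)$, and similarly near $b_j$. Define
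\[
\Pi=\sum_{i,j}\CJ_{ji}\,\widehat A_i(x)\wedge\widehat B_j(y),\qquad
\eta=\int_1^\infty\iota_{\partial_t}\bigl((V+tv)^*\tau\bigr)\,dt .
\]
Here $\eta$ is defined near the diagonal, and $V+tv$ stands for the map $(t,m,v)\mapsto V(m)+tv$. Replacing $v$ by $v/|v|$ and the lower bound by $|v|$ shows that $\eta$ extends smoothly to $U\cM$. Its integral over a fiber of $U\cM$ is that of $\tau$ over a tangent space, which is $1$.

\begin{proposition}\label{propomega}
For small $\delta$, the following properties hold on $\CO$.
\begin{enumerate}
\item The form $\eta$ is supported where $|v|\le2\sqrt\eps$, so that it extends by zero to $\CO$. Given a compact subset of $C^-$, it vanishes there when $\delta$ is small enough.
\item The form $\Pi$ has compact support in $\{u\le\eps\}$, and $\Pi^2=0$.
\item The forms $\Pi$ and $\eta$ are odd, and $\Pi+\eta$ is closed.
\end{enumerate}
Moreover, there is a form $\omega$ on $C'$ that satisfies the hypotheses of Proposition~\ref{propHopf} and equals $\Pi+\eta$ where $u\le\eps$.
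\end{proposition}

\begin{proof}
(1) On the support of $\eta$, we have $|V+tv|\le\delta$ for some $t\ge1$. As $\delta$ tends to $0$, this support shrinks to the closure of $\{v=-\theta V,\ 0<\theta\le1\}$, uniformly near $\infty$. For small $|v|$, on this set,
\[
u=2\theta|V|^2+O(|v|^3)\ge|v|^2 .
\]
The set meets $U\cM$ only in the direction of $-V$ and over the critical points, so it is disjoint from $C^-$.

(2) On the support of $\Pi$, we have $f(x)>0$ and $f(y)<6$. If also $u\le\eps$, then $x$ and $y$ stay near compact parts of the $A_i$ and the $B_j$. This is the compactness assertion. Next, a product $\widehat A_i\wedge\widehat A_k$ vanishes where $f\le4$, since $\widehat A_i\wedge\widehat A_i=0$ and distinct $A_i$ are disjoint there. Likewise $\widehat B_j\wedge\widehat B_l$ vanishes where $f\ge2$. So $\Pi^2$ is supported where $u\ge2$.

(3) The form $\tau$ is odd and $V$ is invariant, so $\eta$ is odd. The reflection $r_a$ changes the sign of $\widehat A_i$ and preserves $\widehat B_j$, and $r_b$ does the opposite. So $\Pi$ is odd. By \eqref{eqbd} and the homotopy formula,
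\[
d\Pi=\sum_j\widehat\CL(b_j)(x)\wedge\widehat B_j(y)-\sum_i\widehat A_i(x)\wedge\widehat\CL(a_i)(y),\qquad
d\eta=-(V+v)^*\tau .
\]
In $\CO$, both forms vanish unless $x$ and $y$ are close to the same critical point. Near $a_i$, we have $V+v=(-s(x),z(y))$. Near $b_j$, we have $V+v=(s(y),-z(x))$. In both cases, $(V+v)^*\tau=d\Pi$.

By Lemma~\ref{lemMorse}, $\Pi+\eta=\omega_1+d\zeta$ on $\CO$, for some closed form $\omega_1$ on $C^\circ$. Cut $\zeta$ off between the levels $\eps$ and $2\eps$ of $u$. This gives a closed form $\omega$ on $C^\circ$ that equals $\Pi+\eta$ where $u\le\eps$. Near $\infty$, the form $\eta$ is supported in downward directions. Together with (2), this shows that $\omega$ extends by zero to $C'$ and vanishes on $\partial P_X$ outside a compact part of $X(\cM)$. Finally, $\int_S\omega=\int_S\eta=1$.
\end{proof}

\section{Concluding the proof of Theorem~\ref{thmmain}}

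We apply Proposition~\ref{propHopf} to the chain $P$ and the form $\omega$. The part of $P_\CI$ where $u\ge\eps$ is $\sum\CJ_{ji}T_{ji}$, where
\[
T_{ji}=(B_j\times A_i)\cap\{u\ge\eps\}.
\]
This is the descending disk of the critical point $(b_j,a_i)$ of $u$, so it is a smooth $4$-ball. The rest of $P$ lies where $u\le\eps$, or at infinity, where $\omega$ vanishes.

\subsection{The pieces that do not contribute}

\begin{lemma}\label{lemzero}
The integral of $\omega^2$ vanishes over $Q$, over each $P_q$, over $P_h$ and over $P_\CI\cap\{u\le\eps\}$.
\end{lemma}

\begin{proof}
Where $u\le\eps$, the form $\omega^2=\eta\wedge(\eta+2\Pi)$ is preserved by the reflections. It is zero on $Q$, by Proposition~\ref{propomega}(1). The reflection at $q$ reverses $P_q$. The part of $P_h$ over $\{f\le3\}$ is reversed by $r_a$, and the other part by $r_b$.

Cut $P_\CI\cap\{u\le\eps\}$ along $f(x)+f(y)=6$. In the lower part, $y$ lies in a mirror of $r_a$, and $x$ is close to $y$ wherever $\eta\ne0$. So only the pairs in $N_a^2$ contribute, and $r_a$ reverses the chain that they form. The upper part is treated with $r_b$.
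\end{proof}

\subsection{The $4$-balls}

\begin{lemma}\label{lemballs}
We have $\displaystyle\sum_{i,j}\CJ_{ji}\int_{T_{ji}}\omega^2=\ell_2(\CD)$.
\end{lemma}

\begin{proof}
By Stokes' theorem, $\int_{T_{ji}}\omega^2$ is the helicity of $\omega$ on the $3$-sphere $W=\partial T_{ji}$, where $f(x)=f(y)+\eps$. The gradient flow identifies the two halves of $W$ with solid tori:
\[
W_a=\{f(y)\le3\}\cong\beta_j\times D(\alpha_i),\qquad
W_b=\{f(y)\ge3\}\cong D(\beta_j)\times\alpha_i .
\]
The oriented boundary of $W_a$ is the torus $\alpha_i\times\beta_j$, with coordinates $(y,x)$.

In $W_a$, the form $\omega$ vanishes unless $x\in N_a$. Indeed, $\Pi$ vanishes unless $x$ is near some $A_k$, and $\eta$ vanishes unless $x$ is near $y$. The condition $x\in N_a$ defines one slab for each crossing $d$ of $\beta_j$, with coordinates $(s(x),y)$. Since $r_a$ fixes $y$, it acts as the reflection of this slab, so $\omega$ is odd there. In the same way, $W_b$ has one slab for each crossing $c$ of $\alpha_i$. Thus Lemma~\ref{lemhel} applies, and the squares are centered at the points $(c,d)$ of a grid on the torus.

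If $c\ne d$, then $\eta$ vanishes on the square at $(c,d)$, and the integral of $\omega$ over it is
\[
k_{cd}=-\CJ_{j(c)i(d)}\sigma(c)\sigma(d)=-\mu(c,d).
\]
The minus sign is due to the order $(y,x)$. For fixed $d$, the $k_{cd}$ add up to zero, and so do the $\mu(c,d)$, by \eqref{eqmu}. Hence $k_{cd}=-\mu(c,d)$ also holds when $c=d$.

Take the base points outside the squares, and consider the rectangles $R_{cd}=[p,c]_\alpha\times[p,d]_\beta$ of the torus. By \eqref{eqmu}, their sides through the base points cancel in the following sum:
\[
\partial\sum_{c,d}\mu(c,d)R_{cd}=\sum_{c,d}k_{cd}\bigl([p,c]_\alpha\times\{d\}-\{c\}\times[p,d]_\beta\bigr).
\]
The right-hand side is the cycle $K$ of Lemma~\ref{lemhel}, up to boundaries of triangles in the mirrors, where $\omega$ vanishes. The rectangle $R_{cd}$ contains the fraction $\chi_\alpha(c',c)\chi_\beta(d',d)$ of the square at $(c',d')$. So $\int_{R_{cd}}\omega=\ell(c,d)$, by \eqref{eqell}, and
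\[
\int_{T_{ji}}\omega^2=\sum_{c\in\alpha_i,\ d\in\beta_j}\mu(c,d)\,\ell(c,d).
\]
Multiply by $\CJ_{ji}$, sum over $i$ and $j$, and use \eqref{eqcomb}.
\end{proof}

\subsection{The two terms on the diagonal}

On $U\cM$, the form $\Pi$ is the pull-back of the form $\Pi_0=\sum\CJ_{ji}\widehat A_i\wedge\widehat B_j$ of $\cM$. The integral of $\Pi_0$ over the square of $\CH$ at a crossing $c$ is $-\CJ_{j(c)i(c)}\sigma(c)$.

\begin{lemma}\label{lemCS}
We have $\hel(X^*\omega)=lk(L,L_\parallel)$.
\end{lemma}

\begin{proof}
The form $X^*\omega=\Pi_0+X^*\eta$ is odd. The term $X^*\eta$ is supported in the thin neighborhoods of the $\gamma_i$, since the graph of $X$ lies in $C^-$ elsewhere. So Lemma~\ref{lemhel} applies to $\cM$, cut along $\CH$, with slabs $N_a\cap\{f\le3\}$ and $N_b\cap\{f\ge3\}$.

For an unmatched crossing, $k_c=-\CJ_{j(c)i(c)}\sigma(c)=l_c$. Since $K$ and $L$ are both cycles, $K=L$. The form $X^*\omega$ vanishes on the meridian disks. Hence, by Lemma~\ref{lemdomain},
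\[
\hel(X^*\omega)=\int_FX^*\omega=\sum_cl_c\,n_c(F)=lk(L,L_\parallel).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemSigma}
We have $\displaystyle\int_{U|_\Sigma}\omega^2=2\,lk(L,L_\parallel)-e(\CD,w,\mm)$.
\end{lemma}

\begin{proof}
Over a piece of a meridian disk, the reflection reverses the fibers of $U\cM$. So only $F$ contributes.

Over $\CH$, let $\theta\in[0,\pi]$ be the angle between a vector and $V$. Let $\psi$ be the connection form of the unit circle bundle of $\CH$, normalized to have integral $1$ on the circles. Then $d\psi=-\Omega$. Since the metric is a product, $\Psi=-\frac12d(\cos\theta\,\psi)$, and so
\[
\tau=\tfrac12\,d(\cos\theta\,d\varrho\wedge\psi).
\]
The map $v\mapsto V+tv$ preserves $\psi$ and commutes with the rotations around $V$. Therefore $\eta=d(\phi(\theta)\psi)$ over $\CH$, for a function $\phi$ that vanishes near $\theta=0$. As $\eta$ has integral $1$ on the fibers, $\phi(\pi)=1$. Thus
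\[
\eta^2=-2\phi\phi'\,d\theta\wedge\psi\wedge\Omega,
\]
and the integral of $\omega^2=\eta^2+2\eta\wedge\Pi_0$ along the fibers is $-\Omega+2\Pi_0$. By Lemma~\ref{lemdomain},
\[
\int_F\Pi_0=-\sum_c\CJ_{j(c)i(c)}\sigma(c)\,n_c(F)=lk(L,L_\parallel)-\sum_in_{c_i}(F).
\]
Lemma~\ref{lemGB} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The equalities \eqref{eqcomb} were proved in Lemma~\ref{lemdomain}. Proposition~\ref{propHopf} and Lemmas~\ref{lemzero} to~\ref{lemSigma} give
\[
\Theta(M,X)=\int_P\omega^2-\hel(X^*\omega)
=\ell_2(\CD)+\bigl(2\,lk(L,L_\parallel)-e(\CD,w,\mm)\bigr)-lk(L,L_\parallel).\qedhere
\]
\end{proof}

\end{document}
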